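# A necessary and sufficient condition for ground states of the upper critical Choquard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Choquard equation with a general nonlinearity of upper Hardy–Littlewood–Sobolev critical growth. We give an explicit integral condition on the subcritical part that is necessary and sufficient for a ground state at the mountain-pass level to exist at every frequency. When it fails, we show under two structural assumptions that large frequencies admit no positive solution at all. We also prove that positive solutions are radial for merely continuous nonlinearities, and we construct semiclassical states.

## 1. Introduction

Let $N\ge3$ and $0<\alpha<N$, and let $I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}$ be the Riesz kernel. For $a>0$ consider
$$-\Delta u+au=(I_\alpha*F(u))f(u),\qquad u\in H^1(\mathbb R^N),\tag{$P_a$}$$
where $F(t)=\int_0^tf$. Put
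$$p_0=\frac{N+\alpha}{N},\qquad p=\frac{N+\alpha}{N-2},\qquad \gamma=\frac{\alpha}{N-2},\qquad G(t)=F(t)-\frac{|t|^p}{p}.$$
Our standing hypothesis **(H)** is that $f$ is continuous and odd, and:

- $|f(t)|\le C(t^{p_0-1}+t^{p-1})$ for $t>0$;
- $F(t)=o(t^{p_0})$ as $t\to0^+$, and $G(t)=o(t^p)$ as $t\to\infty$;
- $\liminf_{t\to\infty}f(t)/t^{p-1}>0$.

The coefficient $1/p$ is a normalisation, which can be arranged by dilating $x$.

The energy is $L_a(u)=\frac12\int(|\nabla u|^2+au^2)-\frac12\int(I_\alpha*F(u))F(u)$. We use its mountain-pass level in the form
$$c(a)=\inf_{u\ne0}\ \sup_{s>0}L_a(u(\cdot/s)).$$
A *mountain-pass ground state* is a nontrivial solution with $L_a(u)=c(a)$. By the Pohozaev identity, it has least energy among all nontrivial solutions.

### Known results

Moroz and Van Schaftingen [MV] treated subcritical $F$. In the critical case, Cassani and Zhang [CZ] obtained mountain-pass ground states for all $a$, and also semiclassical states. They assume $\alpha>(N-4)_+$, $f(t)=o(t)$ at $0$, $f(t)\sim t^{p-1}$ at infinity, and $f(t)\ge t^{p-1}+\lambda t^{q-1}$ with $\lambda>0$ and $\max\{2,1+\gamma,p/2\}<q<p$.

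The most general existence theorem I know is due to Li and Ma [LM]. It gives mountain-pass ground states for all $a$ and all $\alpha\in(0,N)$, provided (H) holds, $f(t)\ge t^{p-1}$ for all $t>0$, and, as $t\to\infty$,
$$\frac{G(t)}{t^{1+\alpha}}\to\infty\ \ (N=3),\qquad \frac{G(t)}{t^{\alpha/2}\log t}\to\infty\ \ (N=4),\qquad \frac{G(t)}{t^{\frac{N+\alpha-4}{N-2}}}\to\infty\ \ (N\ge5).\tag{1.1}$$
Liu, Ma and Wang [LMW] describe the ground states as $a\to\infty$ for power-like $G$. They defer the case $N=3$, $G\sim t^q$, $q\le1+\alpha$ to later work.

Thresholds for ground states are known for a local power perturbation [Ma] and for the lower critical equation [MW]. Symmetry of all positive solutions for subcritical pure powers was recently proved by moving planes in [XZZ]; see also [FLZ]. For semiclassical states see [CT] in the subcritical case and [CZ, SL] in the critical case.

### New results

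Define
$$\rho(T)=T\ \ (N=3),\qquad \rho(T)=\log T\ \ (N=4),\qquad \rho(T)=T^{\frac{N-4}{N-2}}\ \ (N\ge5).$$
Call a continuous function $\Theta\ge0$ *negligible* if
$$\Phi_\Theta(T):=\int_1^T\Theta(t)\,t^{-1-\gamma}\,dt=O(\rho(T))\qquad(T\to\infty).$$
Bounded functions are negligible. Write $G_\pm=\max\{\pm G,0\}$.

**Theorem 1.** *Assume (H). There is $a^*\in[0,\infty]$ such that $(P_a)$ has a nonnegative mountain-pass ground state for $a<a^*$, and no mountain-pass ground state for $a>a^*$. Moreover:*

1. *If $G_-$ is negligible and $G_+$ is not, then $a^*=\infty$.*
2. *If $G_+$ is negligible, then $a^*<\infty$.*
3. *If $G\ge0$ and $G\not\equiv0$, then $a^*>0$.*

*Thus, when $G_-$ is negligible (for instance when $G$ is bounded below), a mountain-pass ground state exists for every $a>0$ **if and only if***
$$\limsup_{T\to\infty}\ \frac1{\rho(T)}\int_1^T\frac{G(t)}{t^{1+\alpha/(N-2)}}\,dt=+\infty.\tag{C}$$

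Since (1.1) implies (C), this contains the existence theorems of [CZ] and [LM]. Its existence part is strictly stronger:

- No sign condition on $f$ or $G$ is needed on bounded intervals, and $G$ need not be monotone.
- For $N=4$ the logarithm in (1.1) is superfluous. The condition $G(t)/t^{\alpha/2}\to\infty$ suffices, while $G(t)=O(t^{\alpha/2})$ forces $a^*<\infty$.
- For $N\neq4$ and $G$ eventually nondecreasing, (C) is exactly (1.1) with $\limsup$ in place of the limit. This follows from $\Phi_{G_+}(2T)\ge cG_+(T)T^{-\gamma}$ for large $T$.

The main point, however, is necessity. It extends to positive solutions of arbitrary energy.

**Theorem 2.** *Assume (H), $f>0$ on $(0,\infty)$, and $f(t)\ge t^{p-1}$ for large $t$. Suppose (C) fails.*

1. *The infimum of $L_a$ over the positive solutions of $(P_a)$ tends to $+\infty$ as $a\to\infty$.*
2. *If also $tf(t)\ge qF(t)$ for all $t>0$ and some $q>p_0$, then $(P_a)$ has no positive solution for large $a$.*

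The proof uses the following symmetry theorem, which needs no monotonicity or Lipschitz continuity of $f$.

**Theorem 3.** *Let $f$ be continuous with $0<f(t)\le C(t^{p_0-1}+t^{p-1})$ for $t>0$. Then every positive solution of $(P_a)$ is radially symmetric and nonincreasing about some point.*

For the three-dimensional range deferred in [LMW] we obtain the following.

**Corollary 4.** *Let $N=3$ and $f(t)=t^{2+\alpha}+\lambda t^{q-1}$ for $t>0$, where $\lambda>0$ and $p_0<q\le1+\alpha$. Then $0<a^*<\infty$, and there is no positive solution for large $a$. If $q<1+\alpha$, a mountain-pass ground state exists exactly when $a\le a^*$.*

Finally, the existence theorem carries over to the semiclassical problem.

**Theorem 5.** *Assume (H) and $f>0$ on $(0,\infty)$. Let $V$ be continuous and bounded with $\inf V>0$. Let $O$ be a bounded domain with $V_0:=\inf_OV<\min_{\partial O}V$, and put $\mathcal M=\{x\in O:V(x)=V_0\}$. Suppose $V_0<a^*$. Then for small $\varepsilon>0$ the equation*
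$$-\varepsilon^2\Delta v+V(x)v=\varepsilon^{-\alpha}(I_\alpha*F(v))f(v)$$
*has at least $\operatorname{cupl}(\mathcal M)+1$ positive solutions, where $\operatorname{cupl}$ is the Alexander–Spanier cup-length. Each such solution $v_\varepsilon$ has a maximum point $x_\varepsilon$ with $\operatorname{dist}(x_\varepsilon,\mathcal M)\to0$. Along subsequences, $v_\varepsilon(x_\varepsilon+\varepsilon\,\cdot)$ converges uniformly to a mountain-pass ground state of $(P_{V_0})$.*

Boundedness of $V$ is inherited from [CT] and is not assumed in [CZ]. Outside Corollary 4 we do not decide the endpoint $a=a^*$. We also do not exclude sign-changing solutions above the level $c(a)$.

## 2. The threshold

Set $2^*=\frac{2N}{N-2}$, $\sigma=\frac{2N}{N+\alpha}$ and $\theta=\frac{N-\alpha}{N-2}$. Then
$$p_0\sigma=2,\qquad p\sigma=p+\theta=2^*,\qquad p-2\gamma=\theta,\qquad \theta+p_0>2.$$
The form $D(g,h)=\int(I_\alpha*g)h$ is positive definite, and it is bounded on $L^\sigma$ by the Hardy–Littlewood–Sobolev (HLS) inequality. Write
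$$A(u)=\|\nabla u\|_2^2,\quad M(u)=\|u\|_2^2,\quad \mathcal D(u)=D(F(u),F(u)),\quad \mathcal D_0(u)=p^{-2}D(|u|^p,|u|^p).$$
We use three known facts.

**(K1)** [MV, Theorems 2 and 3 and their proofs]. Under the growth bound in (H) alone, a solution $u$ satisfies $I_\alpha*F(u)\in L^\infty$, $u\in W^{2,s}_{\rm loc}$ for all $s<\infty$, and
$$P_a(u):=(N-2)A(u)+NaM(u)-(N+\alpha)\mathcal D(u)=0.$$
Since $p<2^*$, local elliptic estimates then show that $u\in C^1$, that $u$ and $\nabla u$ are bounded, and that $u\to0$ at infinity.

**(K2)** The sharp HLS and Sobolev inequalities [L2] give $\mathcal D_0(u)\le\Lambda A(u)^p$, with equality for
$$U_\epsilon(x)=\Big(\frac{\epsilon}{\epsilon^2+|x|^2}\Big)^{(N-2)/2}.$$
Also $I_\alpha*U_\epsilon^p=c_0U_\epsilon^\theta$, with $c_0>0$ independent of $\epsilon$.

**(K3)** (Nonlocal Brezis–Lieb lemma [CZ, Lemma 2.2].) If $u_n\to u$ weakly in $H^1$ and a.e., then $\mathcal D(u_n)=\mathcal D(u)+\mathcal D(u_n-u)+o(1)$.

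Fix $s_0\in(2,2^*)$. By (H), $|G(t)|^\sigma\le\delta(t^2+|t|^{2^*})+C_\delta|t|^{s_0}$ for every $\delta>0$. Hence
$$u_n\text{ bounded in }H^1,\quad u_n\to0\text{ in }L^{s_0}\quad\Longrightarrow\quad\mathcal D(u_n)-\mathcal D_0(u_n)\to0.\tag{2.1}$$

For $x,z>0$ and $y\ge0$ let
$$\Psi(x,y,z)=\max_{s>0}\tfrac12\big(s^{N-2}x+s^Ny-s^{N+\alpha}z\big).$$
The maximum point $s$ is the unique critical point and is nondegenerate. So $\Psi$ is $C^1$, with gradient $\frac12(s^{N-2},s^N,-s^{N+\alpha})$. With $A_*=(p\Lambda)^{-1/(p-1)}$ we have
$$\Psi(x,0,\Lambda x^p)=c_*:=\frac{2+\alpha}{2(N+\alpha)}A_*\qquad\text{for all }x>0.$$
Put
$$Q_a=L_a-\frac{P_a}{2(N+\alpha)}=\frac{(2+\alpha)A+\alpha aM}{2(N+\alpha)}.$$
If $u\neq0$ and $P_a(u)\le0$, then $L_a(u(\cdot/s))$ is maximal at some $s\le1$, where $P_a$ vanishes. Therefore
$$c(a)=\inf_{\mathcal D(u)>0}\Psi(A(u),aM(u),\mathcal D(u))=\inf_{u\ne0,\ P_a(u)=0}Q_a(u)=\inf_{u\ne0,\ P_a(u)\le0}Q_a(u).\tag{2.2}$$

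**Lemma 2.1.** *The function $c$ is nondecreasing and $0<c(a)\le c_*$. Suppose $c(a)<c_*$. Then every sequence with $P_a(u_n)=0$ and $Q_a(u_n)\to c(a)$ has a subsequence that converges in $H^1$, after translations, to a mountain-pass ground state.*

*Proof.* Monotonicity is clear. Since $\mathcal D(u)\le C(\|u\|_{H^1}^{2p_0}+\|u\|_{H^1}^{2p})$, the set $\{u\ne0:P_a(u)\le0\}$ is bounded away from $0$. So $c(a)>0$.

For $0\neq\phi\in C_c^\infty$, apply (2.1) to $\epsilon^{-(N-2)/2}\phi(\cdot/\epsilon)$ as $\epsilon\to0$. This gives $c(a)\le\Psi(A(\phi),0,\mathcal D_0(\phi))$. Letting $\phi\to U_1$ in $D^{1,2}$ gives $c(a)\le c_*$.

The sequence $u_n$ is bounded in $H^1$, and $\mathcal D(u_n)$ is bounded away from $0$. If $u_n\to0$ in $L^{s_0}$, then $\mathcal D(u_n)\le\Lambda A(u_n)^p+o(1)$. This would give
$$Q_a(u_n)=\Psi(A(u_n),aM(u_n),\mathcal D(u_n))\ge c_*-o(1),$$
a contradiction. By Lions' vanishing lemma [Li], after translations and along a subsequence, $u_n\to u\ne0$ weakly and a.e.

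Put $w_n=u_n-u$. By (K3),
$$P_a(u)+P_a(w_n)\to0,\qquad Q_a(u)+Q_a(w_n)\to c(a).$$
If $P_a(u)>0$, then (2.2) gives $Q_a(w_n)\ge c(a)$ for large $n$, which is impossible. So $P_a(u)\le0$, hence $Q_a(u)\ge c(a)$ and $w_n\to0$.

Thus $P_a(u)=0$, and $u$ minimises $\Psi(A,aM,\mathcal D)$ on the open set $\{\mathcal D>0\}$. The maximum point is $s=1$, so the derivative of this functional at $u$ is $L_a'(u)$. Hence $L_a'(u)=0$. ∎

Define $a^*=\sup(\{0\}\cup\{a:c(a)<c_*\})$. For $a<a^*$, the lemma applied to a nonnegative minimising sequence gives a nonnegative mountain-pass ground state. If $f>0$ on $(0,\infty)$, it is positive by the maximum principle.

Suppose $u$ were a mountain-pass ground state for some $a>a^*$. For $a'\in(a^*,a)$ we would get $c(a')\le\Psi(A(u),a'M(u),\mathcal D(u))<c(a)\le c_*$, contradicting $a'>a^*$. This proves the first assertion of Theorem 1.

## 3. Existence: parts 1 and 3 of Theorem 1

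We use the test functions of Brezis and Nirenberg [BN], who gave sufficient integral conditions for the local problem. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

**Part 1.** Put $u=\zeta U_\epsilon$, $T=U_\epsilon(0)=\epsilon^{-(N-2)/2}$ and $\delta_\epsilon=\epsilon^{N/2}\rho(T)$. Thus $\delta_\epsilon$ equals $\epsilon$, $\epsilon^2|\log\epsilon|$ or $\epsilon^2$ according as $N=3$, $N=4$ or $N\ge5$. The estimates of [BN] read
$$A(u)=A(U_1)+O(\delta_\epsilon),\qquad M(u)\le\int_{B_2}U_\epsilon^2=O(\delta_\epsilon).$$
Apply $D(g,g)\ge D(h,h)+2D(h,g-h)$ with $g=F(u)$ and $h=U_\epsilon^p/p$. By (K2),
$$\mathcal D(u)\ge\mathcal D_0(U_1)+\frac{2c_0}p\int U_\epsilon^\theta G(u)-C\int_{|x|>1}U_\epsilon^{2^*}.$$
The last integral is $O(\epsilon^N)$. On $B_2\cap\{U_\epsilon\le1\}$ we have $U_\epsilon^\theta|G(u)|\le CU_\epsilon^{\theta+p_0}\le CU_\epsilon^2$, so this region contributes $O(\delta_\epsilon)$.

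On $\{U_\epsilon>1\}\subset B_1$, the substitution $t=U_\epsilon(x)$ gives
$$\int_{U_\epsilon>1}U_\epsilon^\theta G(U_\epsilon)=c_N\epsilon^{N/2}\int_1^T\frac{G(t)}{t^{1+\gamma}}\Big(1-(t/T)^{\frac2{N-2}}\Big)^{\frac N2-1}dt\ \ge\ \epsilon^{N/2}\big(c\,\Phi_{G_+}(T/2)-C\Phi_{G_-}(T)\big).$$
By hypothesis, for any fixed $K$ we therefore have $\mathcal D(u)\ge\mathcal D_0(U_1)+K\delta_\epsilon$ along a sequence $\epsilon\to0$. Monotonicity and differentiability of $\Psi$ give
$$c(a)\le c_*+\big(C(1+a)-cK+o(1)\big)\delta_\epsilon,$$
with $c,C$ independent of $K$. Taking $K$ large gives $c(a)<c_*$. Hence $a^*=\infty$.

**Part 3.** Fix $\epsilon$ with $G(U_\epsilon)\not\equiv0$, and let $\phi_R=\zeta(\cdot/R)U_\epsilon$. As $R\to\infty$ we have $A(\phi_R)\to A(U_\epsilon)$, and Fatou's lemma gives $\liminf\mathcal D(\phi_R)>\mathcal D_0(U_\epsilon)$. So $\Psi(A(\phi_R),0,\mathcal D(\phi_R))<c_*$ for some $R$. By continuity, $c(a)<c_*$ for small $a$. ∎

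## 4. Symmetry: proof of Theorem 3

We use a variant of Brock's continuous Steiner symmetrisation [B]. The idea that it changes a nonlocal interaction at first order unless the function is symmetric is due to Carrillo, Hittmeir, Volzone and Yao [CHVY]. We prove the properties we need.

**Step 1: a flow of subsets of $\mathbb R$.** Let $E$ be a finite union of bounded open intervals with disjoint closures. Translate each interval so that its centre obeys $\dot c=-\tanh c$. When intervals touch, merge them into one open interval and continue. This defines sets $E^\tau$ for $\tau\ge0$. We have $|E^\tau|=|E|$, and endpoints move with speed at most $1$.

Let $k\in C^1(\mathbb R)$ be even with $k'<0$ on $(0,\infty)$, and put $J_k(E,\tilde E)=\int_E\int_{\tilde E}k(z-\tilde z)\,d\tilde z\,dz$. For two intervals with centres $c,\tilde c$, this equals $j(c-\tilde c)$. Here $j=k*w$, and $w$ is the convolution of the indicators of the two centred intervals. The function $w$ is even, compactly supported and nonincreasing on $[0,\infty)$. So $j$ is even and
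$$j'(d)=\int_0^\infty k'(s)\,[w(d-s)-w(d+s)]\,ds<0\qquad(d>0).$$
Between the finitely many merging times, $\frac d{d\tau}J_k(E^\tau,\tilde E^\tau)$ is therefore a sum of terms
$$-j'(c-\tilde c)(\tanh c-\tanh\tilde c)\ge0.$$
We conclude:

$(\ast)$ *$J_k(E^\tau,\tilde E^\tau)$ is nondecreasing in $\tau$. If $E$ and $\tilde E$ are nonempty, its right derivative at $0$ is positive unless they are single intervals with the same centre.*

Taking for $k$ Gaussians that tend to the Dirac mass gives $|E^\tau\cap\tilde E^\tau|\ge|E\cap\tilde E|$. So the flow preserves inclusions up to null sets. It then preserves them exactly, because each set is the interior of its closure.

**Step 2: the flow of $u$.** Write $x=(z,y)\in\mathbb R\times\mathbb R^{N-1}$. For $\omega=(y,h)$ with $h>0$, let $E_\omega=\{z:u(z,y)>h\}$. By (K1) and the one-dimensional Sard theorem, $h$ is a regular value of $u(\cdot,y)$ for all $\omega$ in an open set of full measure. On that set, $E_\omega$ is as in Step 1, with endpoints depending continuously on $\omega$. Define
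$$u^\tau(z,y)=\int_0^\infty\mathbf 1_{E^\tau_{(y,h)}}(z)\,dh.$$
The sets are nested in $h$. Hence $u^\tau$ is equimeasurable with $u$, and $F(u^\tau)=\int_0^\infty f(h)\mathbf 1_{E^\tau_{(y,h)}}(z)\,dh$.

By the speed bound, $u^\tau(z,y)$ lies between the minimum and the maximum of $u(\cdot,y)$ on $[z-\tau,z+\tau]$. Therefore
$$\|u^\tau-u\|_2\le2\tau\|\nabla u\|_2.\tag{4.1}$$
Also, $(\ast)$ gives $\langle u^\tau,e^{s\Delta}u^\tau\rangle\ge\langle u,e^{s\Delta}u\rangle$. As in [L1], the formula $A(u)=\lim_{s\to0}s^{-1}(\|u\|_2^2-\langle u,e^{s\Delta}u\rangle)$ then shows that $u^\tau\in H^1$ and $A(u^\tau)\le A(u)$.

**Step 3: using the equation.** On $[0,\max u]$ we have $|f(t)|\le Ct^{\alpha/N}$. So composition with $f$ is continuous from $L^2$ to $L^{2N/\alpha}$ on functions with values in this interval. By (4.1) and Hölder's inequality,
$$\|F(u^\tau)-F(u)-f(u)(u^\tau-u)\|_\sigma=o(\tau),\qquad \|F(u^\tau)-F(u)\|_\sigma=O(\tau).$$
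Testing $(P_a)$ with $u^\tau-u$, we obtain
$$\mathcal D(u^\tau)-\mathcal D(u)=2\int\big[\nabla u\cdot\nabla(u^\tau-u)+au(u^\tau-u)\big]+o(\tau)\le o(\tau).$$
The inequality holds because $A(u^\tau)+aM(u^\tau)\le A(u)+aM(u)$.

On the other hand, with $k(z)=I_\alpha(z,y-\tilde y)$ for $y\ne\tilde y$,
$$\mathcal D(u^\tau)-\mathcal D(u)=\iint f(h)f(\tilde h)\big[J_k(E_\omega^\tau,E_{\tilde\omega}^\tau)-J_k(E_\omega,E_{\tilde\omega})\big]\,d\omega\,d\tilde\omega.$$
Divide by $\tau$ and apply Fatou's lemma. By $(\ast)$, there is $z_0$ such that almost every nonempty $E_\omega$ is an interval centred at $z_0$.

So $u$ is symmetric about the hyperplane $z=z_0$ and nonincreasing away from it. The same holds in every direction. All these hyperplanes contain the barycentre of the bounded set $\{u>\frac12\max u\}$, and the theorem follows. ∎

## 5. Positive solutions at large frequency

In this section we assume (H) and $f>0$ on $(0,\infty)$. Let $u$ be a positive solution of $(P_a)$. By Theorem 3 we may take it radial and nonincreasing about $0$. Put
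$$\kappa=a^{(N-2)/4},\qquad u(x)=\kappa v(\sqrt a\,x),\qquad F_\kappa(t)=\kappa^{-p}F(\kappa t),\qquad f_\kappa=F_\kappa'.$$
Then
$$-\Delta v+v=Wf_\kappa(v),\qquad W=I_\alpha*F_\kappa(v),\qquad \ell^2:=\|v\|_2^2=aM(u).$$
By (H) there is $a_0\geq1$ such that, for $a\ge a_0$,
$$0<f_\kappa(t)\le C(t^{p_0-1}+t^{p-1})\ \ (t>0),\qquad f_\kappa(t)\ge ct^{p-1},\ \ F_\kappa(t)\ge ct^p\ \ (t\ge1).\tag{5.1}$$
Constants below do not depend on $a$ or on the solution. Set
$$m=v(1),\qquad W_1=I_\alpha*(v^p\mathbf 1_{B_1}),\qquad W_2=I_\alpha*\min\{v,1\}^{p_0}.$$
The next lemma uses only (5.1) and needs no energy bound.

**Lemma 5.1.**

- (a) $s^{N-2}v(s)\le Cr^{N-2}v(r)$ for $0<s\le r\le1$, and $|v'(r)|\le Cv(r)$ for $r\ge1$.
- (b) $v(r)\le Cr^{-(N-2)/2}$ for $0<r\le1$, and $m\le C\min\{1,\ell\}$.
- (c) $W_1\le Cv^\theta$ in $B_1$, and $W_1\le Cm^\theta|x|^{\alpha-N}$ outside $B_1$.
- (d) $W\le C(W_1+W_2)$ and $W_2\le C(1+\ell^{p_0})$. Moreover,
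$$\int W_2v^{p_0}\le C\ell^{2p_0},\qquad\int_{|x|>1}W_1v^{p_0}\le C\ell^{\theta+p_0}.$$

*Proof.* (a) Let $\Gamma$ be the Green function of $-\Delta+1$. The function $r^{N-1}(v'\Gamma-v\Gamma')$ has derivative $-r^{N-1}\Gamma Wf_\kappa(v)\le0$ and tends to $0$ at infinity. So it is nonnegative, and $v/\Gamma$ is nondecreasing. Now use $v'\le 0$, $\Gamma\asymp r^{2-N}$ on $(0,2]$, and $|\Gamma'|\le C\Gamma$ on $[1,\infty)$.

(b) We may assume $v(r)\ge1$. On $B_r$ we then have $W\ge cr^\alpha v(r)^p$ and $f_\kappa(v)\ge cv(r)^{p-1}$. The formula $v=\Gamma*(Wf_\kappa(v))$ gives $v(r)\ge cr^{2+\alpha}v(r)^{2p-1}$, which is the first claim. Also $m^2|B_1|\le\ell^2$.

(c) Let $|x|=r\le1$ and $b=r^{N-2}v(r)$. By (a) and (b),
$$\int_{B_r}v^p\le C\int_0^\infty\min\{s^{-\frac{N-2}2},\,bs^{2-N}\}^p\,s^{N-1}ds=Cb^\theta.\tag{5.2}$$
So $B_{r/2}$ contributes at most $Cr^{\alpha-N}b^\theta=Cv(r)^\theta$ to $W_1(x)$.

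For $r/2\le|y|\le1$ we have $v(y)\le C\min\{v(r),|y|^{-(N-2)/2}\}$. The Riesz potential of a radial nonincreasing function is largest at the origin. So this region contributes at most
$$C\int_0^\infty\min\{v(r),s^{-\frac{N-2}2}\}^p\,s^{\alpha-1}ds=Cv(r)^{p-2\gamma}=Cv(r)^\theta.$$
For $1\le|x|\le2$, use that $W_1$ is nonincreasing. For $|x|\ge2$, use (5.2) with $r=1$.

(d) Since $v\le m\le C$ outside $B_1$, we have $F_\kappa(v)\le Cv^p\mathbf 1_{B_1}+C\min\{v,1\}^{p_0}$. This gives the first bound. The others follow from HLS, Hölder's inequality and (b), (c), since $\|v^{p_0}\|_\sigma=\ell^{p_0}$, $I_\alpha\mathbf 1_{B_1}\in L^1$ and $I_\alpha\mathbf 1_{|x|>1}\in L^{\sigma'}$. ∎

The following estimate is the heart of the paper.

**Proposition 5.2.** *Let $\Theta\ge0$ be negligible, with $\Theta(t)=O(t^{p_0})$ at $0$ and $\Theta(t)=o(t^p)$ at infinity. For each $\ell_0>0$ there is a function $\eta(a)$, tending to $0$ as $a\to\infty$, such that every positive solution with $a\ge a_0$ and $aM(u)\le\ell_0^2$ satisfies*
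$$D(F(u),\Theta(u))\le\eta(a)\,aM(u).$$

*Proof.* With $\Theta_\kappa(t)=\kappa^{-p}\Theta(\kappa t)$, the claim is that $\int W\Theta_\kappa(v)\le o(1)\ell^2$ as $\kappa\to\infty$. Constants may now depend on $\ell_0$. Lemma 5.1 gives
$$W\le C(1+v^\theta),\qquad-\Delta v\le C(1+v^{2^*-1}).\tag{5.3}$$
Let $\mu(t)=|\{v\ge t\}|$.

**Step 1: $v$ has no plateaus at high levels.** We claim there is a constant $K\geq 2$, with $K>2m$, such that
$$t=v(r)\ge K,\ r>0\quad\Longrightarrow\quad v'(r)<0\ \text{ and }\ \frac{r^{N-1}}{|v'(r)|}\le C\,\frac{\mu(t/2)}t.\tag{5.4}$$
Note that $r<1$ here. If $r|v'(r)|\ge t/4$, the claim follows from $r^N\le C\mu(t)$.

Suppose $r|v'(r)|<t/4$. Outside $B_r$ we have $-\Delta v\le Ct^{2^*-1}$. Integrating twice gives
$$v(s)\ge t-\frac{r|v'(r)|}{N-2}-Ct^{2^*-1}s^2\qquad(s\ge r).$$
Hence $v\ge t/2$ on $B_R$, where $R=c_1t^{-2/(N-2)}$ and $c_1$ does not depend on $K$. In particular $\mu(t/2)\ge ct^{-2^*}$.

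Lemma 5.1(b) gives $r\le CR$. Therefore $W\ge cR^\alpha t^p\ge ct^\theta$ on $B_r$. Lemma 5.1(a) gives $\int_{B_r}v\le Cr^Nt$. So, for $K$ large,
$$|\partial B_r|\,|v'(r)|=\int_{B_r}(Wf_\kappa(v)-v)\ge r^N(ct^{2^*-1}-Ct)\ge\frac c2r^Nt^{2^*-1}.$$
It follows that
$$\frac{r^{N-1}}{|v'(r)|}\le Cr^{N-2}t^{1-2^*}\le Ct^{-1-2^*}\le C\frac{\mu(t/2)}t,$$
which proves (5.4).

**Step 2: low levels.** For every $\delta>0$ we have $\Theta_\kappa(t)\le C_\delta\kappa^{p_0-p}t^{p_0}+\delta t^p$. Hence $\Theta_\kappa(t)\le o(1)t^{p_0}$ uniformly on $[0,K]$. By Lemma 5.1(c), (d) and $\theta+p_0>2$,
$$\int_{v\le K}W\Theta_\kappa(v)\le o(1)\Big(\ell^{2p_0}+\ell^{\theta+p_0}+\int_{B_1\cap\{v\le K\}}v^{\theta+p_0}\Big)\le o(1)\ell^2.$$

**Step 3: high levels.** Put $\psi(t)=t^{N/(N-2)}\mu(t/2)$. By (5.3), (5.4) and the substitution $t=v(r)$,
$$\int_{v>K}W\Theta_\kappa(v)\le C\int_K^\infty t^{\theta-1}\Theta_\kappa(t)\mu(t/2)\,dt=C\int_K^\infty\frac{\Theta_\kappa(t)}{t^{1+\gamma}}\,\psi(t)\,dt.\tag{5.5}$$
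Since $\Theta$ is negligible, uniformly for $T\ge2$ we have
$$\int_1^T\frac{\Theta_\kappa(t)}{t^{1+\gamma}}\,dt\le\kappa^{-\frac N{N-2}}\Phi_\Theta(\kappa T)\le C\kappa^{-\frac N{N-2}}\rho(\kappa T)\le o(1)\rho(T).\tag{5.6}$$

For $K\le t\le2v(0)$, the set $\{v\ge t/2\}$ is a ball of radius $r_t<1$, and
$$\psi(t)=c\,\big(r_t^{N-2}v(r_t)\big)^{N/(N-2)}.$$
For larger $t$, $\psi(t)=0$. By Lemma 5.1(a), the nonincreasing function $\bar\psi(t)=\sup_{t'\ge t}\psi(t')$ satisfies $\psi\le\bar\psi\le C\psi$ on $[K,\infty)$.

The superlevel sets of $\bar\psi$ are intervals starting at $K$. Apply (5.6) to each of them and integrate over the levels. This bounds (5.5) by
$$o(1)\Big(\rho(K)\psi(K)+\int_K^\infty\rho'(t)\psi(t)\,dt\Big).$$
Chebyshev's inequality gives $\psi(K)\le C\ell^2$. It remains to bound the integral.

- If $N\ge4$, then $\rho'(t)\psi(t)=c\,t\mu(t/2)$, whose integral is at most $C\ell^2$.
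- If $N=3$, then $\rho'=1$, and Lemma 5.1(a), (b) give $\psi(t)\le C\min\{m^3,t^{-3}\}$. The integral is at most $Cm^2\le C\ell^2$. ∎

## 6. Nonexistence

### Proof of Theorem 1, part 2

We first reduce to positive $f$. Choose $t_0>0$ with $f>0$ on $[t_0,\infty)$, and let
$$g(t)=t^{p-1}+\frac2t\max_{[0,2t]}|F|.$$
Then $g(t)=o(t^{p_0-1})$ at $0$, and $\int_{t/2}^tg\ge|F(t)|$. Take a continuous odd function $\tilde f$ such that

- $\tilde f\ge g$ on $(0,t_0]$, with equality near $0$;
- $\tilde f\ge f$ on $[t_0,\infty)$, with equality for large $t$.

Then $\tilde f$ satisfies (H), and its primitive satisfies $\tilde F\ge|F|$. Since $\tilde F-F$ is eventually constant, $\tilde G_+$ is negligible. Passing from $f$ to $\tilde f$ can only lower $c(a)$ and raise $a^*$. So we may assume $f(t)>0$ and $F(t)\ge ct^p$ for all $t>0$.

Let $a<a^*$, and let $u$ be a positive mountain-pass ground state. From $Q_a(u)<c_*$ we get $aM(u)\le C$ and $A(u)<A_*$. The second inequality gives $p\mathcal D_0(u)\le p\Lambda A(u)^p\le A(u)$. The Pohozaev identity now yields
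$$\frac{N}{N+\alpha}\,aM(u)\le\mathcal D(u)-\mathcal D_0(u)=D\Big(F(u)+\frac{u^p}p,\,G(u)\Big)\le C\,D(F(u),G_+(u)).\tag{6.1}$$
If $a\geq a_0$, Proposition 5.2 with $\Theta=G_+$ gives $1\le C\eta(a)$. This fails for large $a$, so $a^*<\infty$. The proof of Theorem 1 is complete. ∎

### Proof of Theorem 2, part 1

Here $G$ is eventually nondecreasing, hence bounded below. Since (C) fails, $G_+$ is negligible. Also
$$pF(t)-tf(t)=pG(t)-tG'(t)\le\Theta(t):=pG_+(t)+C\min\{t,1\}^{p_0},$$
and $\Theta$ satisfies the hypotheses of Proposition 5.2. For a positive solution $u$, the identities $P_a(u)=0$ and $L_a'(u)u=0$ give
$$2aM(u)=(N-2)\,D\big(F(u),\,pF(u)-uf(u)\big)\le(N-2)\,D(F(u),\Theta(u)).$$
By Proposition 5.2,
$$\ell^2=aM(u)\to\infty\quad\text{as }a\to\infty,\text{ uniformly over positive solutions.}\tag{6.2}$$
Since $L_a(u)=Q_a(u)\ge c\ell^2$, part 1 follows. ∎

### Proof of Theorem 2, part 2

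By (6.2), it suffices to prove $\ell\le C$ for all positive solutions with $a\ge a_0$. We use a Pohozaev identity localised away from the origin. Write $\mathsf F=F_\kappa(v)$.

Let $X$ be a smooth compactly supported vector field. Since $v\in H^2_{\rm loc}$, we may differentiate the energy of $v\circ(\mathrm{id}+\tau X)^{-1}$ at $\tau=0$, and the derivative vanishes. After a change of variables this reads
$$\int\Big[(\nabla X\,\nabla v)\cdot\nabla v+\Big(W\mathsf F-\frac{|\nabla v|^2+v^2}2\Big)\operatorname{div}X\Big]=\frac{N-\alpha}2\iint I_\alpha(x-y)\,k_X(x,y)\,\mathsf F(x)\mathsf F(y),\tag{6.3}$$
where
$$k_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
By cutting off and using dominated convergence, (6.3) extends to $X=\chi(|x|)x$. Here $\chi$ is smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

This field is the gradient of a convex function, so $k_X\ge0$. Also $k_X=1$ on $\Omega\times\Omega$, where $\Omega=\{|x|>2\}$. Put
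$$A_\Omega=\int_\Omega|\nabla v|^2,\qquad S=A_\Omega+\int_\Omega v^2,\qquad Z=\int_\Omega W\mathsf F,\qquad Y=D(\mathsf F\mathbf 1_{B_2},\mathsf F\mathbf 1_\Omega).$$
Then $D(\mathsf F\mathbf 1_\Omega,\mathsf F\mathbf 1_\Omega)=Z-Y$.

By Lemma 5.1, $v$ and $|v'|$ are uniformly bounded for $r\ge1$. Multiply the equation by $v$ and use $vf_\kappa(v)\ge q\mathsf F$. Integration over $B_2\setminus B_1$ gives $\int_{B_2\setminus B_1}W\mathsf F\le C$. Integration over $\Omega$ gives $qZ\le S$, because $v'(2)\le0$.

The annulus therefore contributes $O(1)$ to the left side of (6.3), and
$$A_\Omega-\frac N2S+NZ+C\ge\frac{N-\alpha}2(Z-Y).$$
Using $Z\le S/q$, we get
$$\frac N2\Big(1-\frac{p_0}q\Big)S\le A_\Omega+CY+C.\tag{6.4}$$

We estimate $Y$ first. On $B_2$ we have $\mathsf F\le C(1+v^p\mathbf 1_{B_1})$. By Lemma 5.1(c), on $\Omega$,
$$I_\alpha*(\mathsf F\mathbf 1_{B_2})\le C|x|^{\alpha-N}\le C\,I_\alpha*\mathbf 1_{B_1}.$$
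The Cauchy–Schwarz inequality for $D$ gives
$$Y\le C\,D(\mathbf 1_{B_1},\mathsf F\mathbf 1_\Omega)\le C(Z-Y)^{1/2}\le CS^{1/2}.$$

Next, Lemma 5.1(a) gives $|v'|^2\le-Cvv'$ on $\Omega$. Integrating by parts, for every $R>2$,
$$A_\Omega\le C\int_2^\infty(-vv')\,r^{N-1}dr\le C+C\int_\Omega\frac{v^2}{|x|}\le C_R+\frac CR\,S.$$

Insert both estimates in (6.4) and fix $R$ large. Since $q>p_0$, we obtain $S\le C$. Finally, $\int_{B_2}v^2\le C$ by Lemma 5.1(b). Hence $\ell\le C$. ∎

### Proof of Corollary 4

Here $G(t)=\lambda t^q/q$ is negligible and $tf\ge qF$. So Theorems 1 and 2 give everything except existence at $a=a^*$ when $q<1+\alpha$.

Let $a_n\uparrow a^*$, and let $u_n$ be positive radial mountain-pass ground states. They are bounded in $H^1$, so along a subsequence $u_n\rightharpoonup u$. Then $F(u_n)\rightharpoonup F(u)$ in $L^\sigma$, and $f(u_n)\to f(u)$ in $L^\sigma_{\rm loc}$. Hence $u$ solves $(P_{a^*})$. If $u\ne0$, then
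$$c(a^*)\le Q_{a^*}(u)\le\liminf c(a_n)\le c(a^*),$$
and we are done.

Suppose $u=0$. By the compact radial embedding, $u_n\to0$ in $L^{s_0}$. Then (2.1) and (6.1) show that the rescaled solutions $v=v_n$ have $\ell\to0$, and hence $m\to0$.

For this $f$, (5.1) holds for all $a\ge a^*/2$, so Lemma 5.1 applies. Together with (6.1), it gives
$$\ell^2\le C\int Wv^q\le C\Big(\ell^{2p_0}+\ell^{\theta+p_0}+\int_{B_1}v^{\theta+q}\Big).$$
On $B_1$ we have $v\le C\min\{|x|^{-1/2},m/|x|\}$. Since $0<\theta+q-2<2$, dominated convergence gives
$$\int_{B_1}v^{\theta+q}\le Cm^2\int_{B_1}|x|^{-2}\min\{|x|^{-1/2},m/|x|\}^{\theta+q-2}\,dx=o(m^2).$$
As $m\le C\ell$, we get $\ell^2=o(\ell^2)$, a contradiction. ∎

## 7. Semiclassical states: proof of Theorem 5

We follow the truncation idea of [CZ] and use the following result of Cingolani and Tanaka [CT, Theorem 1.4 and Remark 1.6].

> Let $f$ be continuous, odd and positive on $(0,\infty)$, and let it satisfy the growth bound in (H). Suppose $F(t)=o(t^{p_0})$ at $0$ and $F(t)=o(t^p)$ at infinity. Then, for $V$ and $O$ as in Theorem 5 and with no restriction on $V_0$, the conclusion of Theorem 5 holds, the limit being a positive least energy solution of $(P_{V_0})$.

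**Step 1: the positive mountain-pass ground states of $(P_{V_0})$ are uniformly bounded.** Otherwise, by Theorem 3, there are radial nonincreasing ones with $t_n=u_n(0)\to\infty$. Put $d_n=t_n^{-2/(N-2)}$. Splitting the convolution at distance $d_n$ gives
$$I_\alpha*F(u_n)\le Ct_n^pd_n^\alpha+C\|F(u_n)\|_\sigma\,d_n^{-(N-\alpha)/2}\le Ct_n^\theta.$$
So $-\Delta u_n\le Ct_n^{2^*-1}$, and radial integration gives $u_n\ge t_n/2$ on $B_{cd_n}$. The integral of $u_n^{2^*}$ over these shrinking balls is therefore bounded away from $0$. This contradicts the compactness in Lemma 2.1, which applies because $V_0<a^*$.

**Step 2: truncation.** Fix $b$ strictly larger than this uniform bound, and set
$$\hat f(t)=f(t)\min\{1,(b/|t|)^{p-1}\}.$$
Let $\hat F$ and $\hat{\mathcal D}$ be the corresponding objects. The cited theorem applies to $\hat f$.

The positive mountain-pass ground states for $f$ also solve the truncated limit equation, with the same energy. So the least energy of that equation is at most $c(V_0)$. Let $U$ be any of its positive least energy solutions. By its Pohozaev identity and $0\le\hat F\le F$,
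$$c(V_0)\le\Psi\big(A(U),V_0M(U),\mathcal D(U)\big)\le\Psi\big(A(U),V_0M(U),\hat{\mathcal D}(U)\big)\le c(V_0).$$
Thus $\mathcal D(U)=\hat{\mathcal D}(U)$. Since $\hat F<F$ on $(b,\infty)$, this forces $U\le b$. So $U$ is a mountain-pass ground state for $f$, and Step 1 gives $\|U\|_\infty<b$.

The rescaled solutions provided by [CT] for $\hat f$ converge uniformly, along subsequences, to such functions $U$. Hence they are smaller than $b$ for small $\varepsilon$, and they solve the original equation. ∎
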